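\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sa}{^{(a)}}
\newcommand{\am}{_m^{(a)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[$Q$-systems and Pascal's rule]
{The power series formulae for the $Q$-systems\\ and Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuniba, Nakanishi, and Tsuboi expressed the canonical solution of a
finite or infinite $Q$-system in two ways, as a ratio of binomial sums
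and as a single sum with determinant coefficients. Their proof rests on
multivariable Lagrange inversion. We prove both formulae, in the same
generality, from Pascal's rule and the fact that a periodic polynomial
is constant. The argument uses no inversion formula, residue, or
derivative. We also obtain their denominator formula from one matrix
identity, and so recover their reformulation of the
Kirillov-Reshetikhin conjecture.
\end{abstract}

\maketitle

\section{Introduction}

By counting Bethe vectors, Kirillov and Reshetikhin \cite{KR} were led
to predict that the multiplicities in tensor products of certain Yangian
modules, now called KR modules, are sums of products of binomial
coefficients. They also proposed a system of quadratic relations, the
$Q$-system, for the characters of these modules. After the works
\cite{HKOTY,KN1,KN2}, Kuniba, Nakanishi, and Tsuboi \cite{KNT} traced the
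link between the two predictions to a theorem on the general equations
\begin{align}\label{eq:intro}
\prod_{j\in H}Q_j^{D_{ij}}+w_i\prod_{j\in H}Q_j^{G_{ij}}=1
\qquad(i\in H)
\end{align}
for power series $Q_i$ with constant term 1. With the definitions
recalled in Sections \ref{sec:finite} and \ref{sec:infinite}, it reads as
follows.

\begin{thm}[{\cite[Theorems 2.3, 2.4, 3.7, 3.10, 4.2, 4.3]{KNT}}]
\label{thm:main}
A finite $Q$-system has exactly one solution. An infinite or specialized
$Q$-system has exactly one canonical solution. For this solution and
every admissible complex vector $\nu$,
\begin{align}\label{eq:main}
\prod_{i\in H}Q_i^{\nu_i}=K^\nu/K^0=R^\nu,
\end{align}
where $K^\nu$ and $R^\nu$ are the explicit series \eqref{eq:K} and
\eqref{eq:R}.
\end{thm}

The proof in \cite{KNT} inverts a holomorphic map, applies Jacobi's
change of variables formula for multivariable residues, and evaluates two
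residues. The other proofs known to us also depend on a form of
multivariable Lagrange inversion; see Section \ref{subsec:rel}.

In this paper we show that this input can be dropped. Take $D=I$, and let
$G_i$ be the $i$th row of $G$. Multiplying \eqref{eq:intro} by
$Q^\nu=\prod_jQ_j^{\nu_j}$ shows that $f^\nu=Q^\nu$ satisfies the
{\em linear\/} equations
\begin{align*}
f^{\nu+e_i}+w_if^{\nu+G_i}=f^\nu .
\end{align*}
{\em A solution whose coefficients are polynomials in $\nu$ is determined
by its value at $\nu=0$.} The series $K^\nu$ is a solution by Pascal's
rule. The series $R^\nu$ is a solution because it is a linear combination
of translates of $K^\nu$. Finally $R^0=1$, because at $\nu=0$ the matrix
in the coefficient of $w^N$ has the null vector $N$. This gives
\eqref{eq:main}. The details take about a page (Section
\ref{subsec:proof}).

The passage to infinite systems in Section \ref{sec:infinite} is formal,
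and is a condensed version of the one in \cite{KNT}. It completes the
proof of Theorem \ref{thm:main}. The remaining sections concern the
application. There $K^0$ has to be identified with a Jacobian
(Proposition \ref{prop:den}), and we replace the chain of changes of
variables in \cite[Appendix A]{KNT} by one matrix identity. The
equivalence between the Kirillov-Reshetikhin formula and the statement
that the normalized characters form the canonical solution follows
(Theorem \ref{thm:KR}).

\begin{rem}
That the characters of the KR modules do form the canonical solution is a
conjecture in \cite{KNT}. It was settled later by representation theory
\cite{N,H1,H2}, and we do not reprove it.
\end{rem}

\section{Finite $Q$-systems}\label{sec:finite}

\subsection{Finite $Q$-systems}

In this section $H$ is a finite set and $w=(w_i)_{i\in H}$ is a family of
independent variables. Vectors are rows, $e_i$ is the $i$th unit vector,
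and $M_i$ is the $i$th row of a matrix $M$. For a family $Q=(Q_i)$ in
$\bC[[w]]$ with constant terms 1 and for $\nu\in\bC^H$, put
\begin{align*}
Q^\nu=\prod_{i\in H}Q_i^{\nu_i}
=\exp\Bigl(\sum_{i\in H}\nu_i\log Q_i\Bigr).
\end{align*}
The last expression shows that each coefficient of $Q^\nu$ is a
polynomial in $\nu$.

\begin{defn}
Let $D$ and $G$ be complex $H\times H$ matrices with $D$ invertible. The
{\em finite $Q$-system\/} for such a family $Q$ is
\begin{align}\label{eq:Q}
Q^{D_i}+w_iQ^{G_i}=1\qquad(i\in H).
\end{align}
With $G'=GD^{-1}$, the associated {\em standard\/} system is
\begin{align}\label{eq:std}
q_i+w_iq^{G'_i}=1\qquad(i\in H).
\end{align}
\end{defn}

The equation $q_i=1-w_iq^{G'_i}$ gives the terms of each degree in $q_i$
from the terms of lower degree in the $q_j$. Hence \eqref{eq:std} has
exactly one solution. The substitution $q_i=Q^{D_i}$ is an invertible
linear change of the logarithms. It gives $Q^\nu=q^{\nu D^{-1}}$ and turns
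\eqref{eq:Q} into \eqref{eq:std}. So \eqref{eq:Q} also has exactly one
solution.

\subsection{Power series formulae}

We write $\binom ab=a(a-1)\cdots(a-b+1)/b!$ for $a\in\bC$ and
$b\in\bZ_{\ge0}$. For $N\in(\bZ_{\ge0})^H$, let $w^N=\prod_iw_i^{N_i}$,
$H(N)=\{i\mid N_i>0\}$, and
\begin{align}\label{eq:PF}
P=(P_j)_{j\in H}=-\nu D^{-1}-NG',\qquad
F_{ij}=\delta_{ij}P_j+G'_{ij}N_j .
\end{align}
The two series of \cite{KNT} are
\begin{align}
\label{eq:K}
K^\nu&=\sum_Nw^N\prod_{j\in H}\binom{P_j+N_j}{N_j},\\
\label{eq:R}
R^\nu&=\sum_Nw^N\Bigl(\det_{i,j\in H(N)}F_{ij}\Bigr)
\prod_{j\in H(N)}\frac1{N_j}\binom{P_j+N_j-1}{N_j-1}.
\end{align}
Empty products and determinants equal 1.

\begin{thm}[Power series formulae]\label{thm:finite}
The solution of \eqref{eq:Q} satisfies $Q^\nu=K^\nu/K^0=R^\nu$ for all
$\nu\in\bC^H$.
\end{thm}

\begin{exmp}
If $|H|=1$ and $D=1$, then $F=-\nu$. For the root of $Q+wQ^G=1$ we get
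Lambert's series
\begin{align*}
Q^\nu=1-\sum_{N\ge1}\frac{\nu}{N}\binom{N-1-\nu-NG}{N-1}w^N .
\end{align*}
\end{exmp}

\subsection{Proof of Theorem \ref{thm:finite}}\label{subsec:proof}

The series $Q^\nu$, $K^\nu$, $R^\nu$ depend on $D$, $G$, $\nu$ only
through $G'$ and $\nu D^{-1}$. We may therefore assume $D=I$, so that
$P=-\nu-NG$.

\begin{lem}\label{lem:key}
Let $f^\nu$ be a power series in $w$ whose coefficients are polynomials
in $\nu$. If
\begin{align}\label{eq:lin}
f^\nu-f^{\nu+e_i}=w_if^{\nu+G_i}\qquad(i\in H),
\end{align}
then $f^\nu=f^0Q^\nu$.
\end{lem}

\begin{proof}
Multiplying \eqref{eq:Q} by $Q^\nu$ shows that $Q^\nu$ satisfies
\eqref{eq:lin}. Hence so does $g^\nu=f^\nu-f^0Q^\nu$, and $g^0=0$. Suppose
that $g^\nu$ is not identically zero, and let $p(\nu)w^N$ be a nonzero
term of least degree in $w$. The series $w_ig^{\nu+G_i}$ has no term of
that degree, so $p(\nu+e_i)=p(\nu)$ for all $i$. Since $p(0)=0$, the
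polynomial $p$ vanishes on $\bZ^H$. Thus $p=0$, a contradiction.
\end{proof}

Let $T_j$ be the translation $\nu\mapsto\nu+e_j$, acting on functions of
$\nu$. For fixed $N$, the factor $b_j=\binom{P_j+N_j}{N_j}$ in
\eqref{eq:K} is a polynomial in $\nu_j$ alone, and $T_j$ lowers $P_j$ by
one. If $N_j=0$, then $b_j=1$. If $N_j>0$, put
\begin{align*}
c_j=\frac1{N_j}\binom{P_j+N_j-1}{N_j-1}
=\frac{(P_j+1)\cdots(P_j+N_j-1)}{N_j!}.
\end{align*}
Then
\begin{align}\label{eq:pascal}
b_j=(P_j+N_j)c_j,\qquad T_jb_j=P_jc_j,\qquad(1-T_j)b_j=N_jc_j .
\end{align}
The last equality is Pascal's rule.

\medskip
{\em The first formula.}
The coefficient of $w^N$ in $K^\nu-K^{\nu+e_i}$ is zero if $N_i=0$.
Otherwise, by \eqref{eq:pascal}, it is
\begin{align*}
\binom{P_i+N_i-1}{N_i-1}\prod_{j\ne i}\binom{P_j+N_j}{N_j}.
\end{align*}
This is the coefficient of $w^{N-e_i}$ in $K^{\nu+G_i}$, because
$P=-\nu-NG$ is unchanged when $(\nu,N)$ is replaced by $(\nu+G_i,N-e_i)$.
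So $K^\nu$ satisfies \eqref{eq:lin}, and Lemma \ref{lem:key} gives
$K^\nu=K^0Q^\nu$. The series $K^0$ has constant term 1, so we can divide
by it.

\medskip
{\em The second formula.}
The $T_j$ commute, so we can form the operator
\begin{align*}
\cT=\det_{i,j\in H}\cT_{ij},\qquad
\cT_{ij}=\delta_{ij}T_j+G_{ij}(1-T_j).
\end{align*}
The $j$th column involves only $T_j$, and $b_j$ involves only $\nu_j$.
Hence $\cT\prod_jb_j=\det(\cT_{ij}b_j)$. By \eqref{eq:pascal},
\begin{align*}
\cT_{ij}b_j=\begin{cases}F_{ij}c_j&j\in H(N),\\
\delta_{ij}&j\notin H(N).\end{cases}
\end{align*}
Comparing with \eqref{eq:R}, we find
\begin{align}\label{eq:RTK}
R^\nu=\cT K^\nu .
\end{align}
The operator $\cT$ commutes with all translations of $\nu$ and with
multiplication by $w_i$. So $R^\nu$ satisfies \eqref{eq:lin} too, and
$R^\nu=R^0Q^\nu$. Finally, for $j\in H(N)$,
\begin{align}\label{eq:null}
\sum_{i\in H(N)}N_iF_{ij}=N_j\bigl(P_j+(NG)_j\bigr)=-N_j\nu_j .
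\end{align}
At $\nu=0$ the determinant in \eqref{eq:R} therefore vanishes for every
$N\ne0$. Thus $R^0=1$, and Theorem \ref{thm:finite} is proved. \qed

\medskip
We record a consequence that is needed only in Appendix \ref{sec:app}.

\begin{cor}\label{cor:den}
If $q$ is the solution of \eqref{eq:std}, then
\begin{align*}
K^0\det_{i,j\in H}\bigl(\delta_{ij}q_j+G'_{ij}(1-q_j)\bigr)=1 .
\end{align*}
\end{cor}

\begin{proof}
For the standard system, \eqref{eq:RTK} says $q^\nu=K^0\,\cT q^\nu$, and
$T_jq^\nu=q_jq^\nu$.
\end{proof}

\subsection{Remarks on related works}\label{subsec:rel}

{\em i) Proofs by Lagrange inversion.}
The proof in \cite{KNT}, which has a precursor in \cite{KN2} and is
reviewed in \cite[Section 13]{KNS}, uses Jacobi's residue formula (see
\cite{G}). Aomoto and Iguchi reached the first formula through a multiple
Cauchy integral, as explained in \cite[Section 2.4]{KNT}. Rodriguez
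Villegas \cite[Section 4.1]{RV} derived both formulae, for symmetric
integer matrices, from Stieltjes' form of Lagrange inversion. The general
inversion formula has short proofs, such as those of Hofbauer \cite{Ho}
and of Nguyen \cite{Ng}, the latter by the Fourier representation of the
delta function. On these routes one first proves the general formula and
then computes the two sets of coefficients. The proof above keeps a
binomial computation of similar size, while the whole inversion theorem is
replaced by Lemma \ref{lem:key} and the line \eqref{eq:null}.

{\em ii) The relation between the two series.}
Expansions equivalent to \eqref{eq:RTK}, written as sums of minors, occur
in \cite{KN1} for $\mathfrak{sl}_2$, in \cite[Section 2.3]{KNT}, and in
\cite{RV}. In \cite{RV} the vanishing at $\nu=0$ is noted as a consequence
of Lagrange inversion. We argue in the opposite direction.

{\em iii) Difference equations.}
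Linear equations like \eqref{eq:lin} are familiar. Examples are the
recursions for fermionic forms \cite{HKOTY}, the equations for
quasi-hypergeometric functions \cite{AI}, and the $q$-difference equations
for Nahm sums (e.g.\ \cite{LNPS}). In one variable, Pascal's rule together
with polynomiality is a classical way to prove Rothe's convolution
identity \cite[Section 1.2.6]{Kn}. Lemma \ref{lem:key} is an instance of
the uniqueness principle for basic sequences of delta operators in the
umbral calculus \cite{RKO}; see \cite{LTY} for several variables. In that
language \eqref{eq:RTK} is a transfer formula, and \cite{Ho} belongs to
the same circle of ideas. We claim none of these devices as new. Our
observation is that, together with \eqref{eq:null}, they prove Theorem
\ref{thm:finite} outright.

\section{Infinite $Q$-systems}\label{sec:infinite}

\subsection{Infinite and specialized $Q$-systems}

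Now let $H$ be countably infinite. We treat two cases together.
\begin{itemize}
\item[(a)] ({\em Infinite case.}) The $w_i$ are independent variables,
and $\cA$ is the ring of all formal sums of monomials in them. Choose
finite sets $H_1\subset H_2\subset\cdots$ with union $H$. Let $J_L$ be the
ideal of series which have no term of degree $\le L$ after the $w_i$ with
$i\notin H_L$ are set to zero.
\item[(b)] ({\em Specialized case.}) Here $H=\{1,\dots,n\}\times\bN$,
$\cA=\bC[[y_1,\dots,y_n]]$, and $w_{(a,m)}=y_a^m$. Let
$H_L=\{(a,m)\mid1\le m\le L\}$, and let $J_L$ be the ideal of series with
no term of degree $\le L$.
\end{itemize}
In both cases $w_i\in J_L$ for $i\notin H_L$, and
$\cA=\varprojlim\cA/J_L$. The resulting topology is that of \cite{KNT}. A
product of series with constant term 1 exists if and only if, for each
$L$, all but finitely many factors are 1 modulo $J_L$.

A product of infinite matrices or vectors is said to be {\em defined\/} if
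each of its entries is a sum with finitely many nonzero terms. As in
\cite{KNT}, $D$ and $G$ are any complex matrices for which a matrix
$D^{-1}$ is given such that $DD^{-1}$, $D^{-1}D$, and $G'=GD^{-1}$ are
defined, the first two being $I$. We call $\nu\in\bC^H$ {\em admissible\/}
if $\nu D^{-1}$ is defined. Thus the rows $D_i$ and $G_i$ are admissible.
For admissible $\nu$, we define $K^\nu,R^\nu\in\cA$ by
\eqref{eq:PF}--\eqref{eq:R}, summing over the $N$ of finite support.

\begin{defn}
A {\em solution\/} of the $Q$-system is a family $Q$ in $\cA$ with
constant terms 1 such that the products in \eqref{eq:Q} exist and
\eqref{eq:Q} holds. It is {\em canonical\/} if
\begin{align}\label{eq:can}
Q_i=\prod_{j\in H}\bigl(Q^{D_j}\bigr)^{(D^{-1})_{ij}}\qquad(i\in H).
\end{align}
\end{defn}

\subsection{Canonical solution and power series formulae}

\begin{thm}\label{thm:infinite}
In cases {\rm(a)} and {\rm(b)}, the standard system \eqref{eq:std} has
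exactly one solution $q$. The system \eqref{eq:Q} has exactly one
canonical solution, namely
\begin{align}\label{eq:Qq}
Q_i=\prod_{j\in H}q_j^{(D^{-1})_{ij}} .
\end{align}
For every admissible $\nu$, the product $Q^\nu$ exists and
$Q^\nu=K^\nu/K^0=R^\nu$.
\end{thm}

\begin{proof}
Modulo $J_L$, the system \eqref{eq:std} says that $q_i\equiv1$ for
$i\notin H_L$ and that the other $q_i$ satisfy the finite standard system
with matrix $(G'_{ij})_{i,j\in H_L}$. By recursion on the degree it has
exactly one solution in $\cA/J_L$, which must be the image of the solution
in Section \ref{sec:finite}. By uniqueness these solutions are compatible
as $L$ varies. This proves the first claim.

Next let $q$ be any family with $q_j\in1+w_j\cA$, and define $Q$ by
\eqref{eq:Qq}. If $\nu$ is admissible, only finitely many of the numbers
$\nu_i(D^{-1})_{ij}$ with $i\in H$, $j\in H_L$ are nonzero. So the double
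product $\prod_i\prod_jq_j^{\nu_i(D^{-1})_{ij}}$ is finite modulo each
$J_L$. Hence $Q^\nu$ exists, and
\begin{align}\label{eq:swap}
Q^\nu=q^{\nu D^{-1}} .
\end{align}
In particular $Q^{D_i}=q_i$ and $Q^{G_i}=q^{G'_i}$. Thus $Q$ satisfies
\eqref{eq:can}, and it solves \eqref{eq:Q} if and only if $q$ solves
\eqref{eq:std}. Every canonical solution arises in this way, from
$q_j=Q^{D_j}=1-w_jQ^{G_j}$. This proves the second claim.

Modulo $J_L$, only the $N$ supported in $H_L$ contribute to $K^\nu$ and
$R^\nu$. These series therefore reduce to those of the finite standard
system above, with the restriction of $\nu D^{-1}$ to $H_L$ as exponent.
Theorem \ref{thm:finite} and \eqref{eq:swap} now give
$Q^\nu\equiv K^\nu/K^0\equiv R^\nu$ modulo every $J_L$.
\end{proof}

Theorem \ref{thm:main} is now proved in all cases.

\section{$Q$-systems of KR type}

From now on we are in case (b). We write $Q\am$ for $Q_{(a,m)}$, set
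$Q\sa_0=1$, and take
\begin{align}\label{eq:D}
\begin{split}
D_{am,bk}&=\delta_{ab}(\delta_{m,k+1}-2\delta_{mk}+\delta_{m,k-1}),\\
(D^{-1})_{am,bk}&=-\delta_{ab}\min(m,k).
\end{split}
\end{align}
The first term of \eqref{eq:Q} is then
$Q\sa_{m-1}Q\sa_{m+1}/(Q\am)^2$, and the admissible $\nu$ are those of
finite support.

\subsection{Convergence property}

\begin{prop}[{\cite[Proposition 4.4]{KNT}}]\label{prop:conv}
A solution is canonical if and only if $\lim_{m\to\infty}Q\am$ exists for
each $a$.
\end{prop}

\begin{proof}
For any sequence with $u_0=0$ and any $L\ge m$, summation by parts gives
\begin{align}\label{eq:parts}
-\sum_{k=1}^L\min(m,k)(u_{k-1}-2u_k+u_{k+1})=u_m-m(u_{L+1}-u_L).
\end{align}
Take $u_k=\log Q\sa_k$. The product in \eqref{eq:can} exists because
$Q^{D_j}\in1+w_j\cA$, and for $i=(a,m)$ its logarithm is the limit of the
left side of \eqref{eq:parts}. So \eqref{eq:can} holds if and only if
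$u_{L+1}-u_L\to0$ for each $a$. In $\cA$ this is equivalent to the
convergence of $u_L$, and hence of $Q\sa_L$.
\end{proof}

\subsection{Denominator formula}

\begin{defn}
The system is {\em of KR type\/} if there are a well-order $\prec$ on $H$
and a nonsingular integer matrix $(g_{ab})_{a,b=1}^n$ such that
\begin{align}\label{eq:KRtype}
G'_{am,bk}=g_{ab}m\qquad\text{whenever }(a,m)\preceq(b,k).
\end{align}
\end{defn}

For such a system we introduce variables $x_1,\dots,x_n$ and substitute
\begin{align}\label{eq:yx}
y_a=\prod_{b=1}^nx_b^{-g_{ab}} .
\end{align}

\begin{prop}[{Denominator formula, \cite[Proposition 4.9]{KNT}}]
\label{prop:den}
Let $Q$ be the canonical solution of a $Q$-system of KR type, and put
$\bQ_a=x_aQ\sa_1$. Then
\begin{align*}
K^0=\det_{1\le a,b\le n}\Bigl(\frac{\partial\bQ_a}{\partial x_b}\Bigr).
\end{align*}
\end{prop}

The proof is in Appendix \ref{sec:app}.

\section{$Q$-systems and the Kirillov-Reshetikhin conjecture}

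\subsection{The $Q$-system of a quantum affine algebra}

Let $X_N^{(r)}$ be an affine type. Let $\fg_0$ be the subalgebra of $X_N$
fixed by a diagram automorphism of order $r$. Write $n$ for its rank,
$\alpha_a$ for its simple roots, $\Lambda_a$ for its fundamental weights,
and $\mathcal W$ for its Weyl group. Its Cartan matrix is given by
$\alpha_a=\sum_bA_{ba}\Lambda_b$, and $d_a$ are the coprime positive
integers making $(d_aA_{ab})$ symmetric. Put $\epsilon_a=1$, with one
exception: in type $A_{2n}^{(2)}$, where $\fg_0=B_n$ and $\alpha_n$ is
short, put $\epsilon_n=2$. Following \cite[Section 5.3]{KNT}, set
$x_a=e^{\epsilon_a\Lambda_a}$, $y_a=e^{-\alpha_a}$, and
\begin{align}\label{eq:G}
G=G'D,\qquad
G'_{am,bk}=\begin{cases}
d_bA_{ba}\min(m/d_b,k/d_a)&r=1,\\
A_{ba}\min(m,k)/\epsilon_b&r>1.
\end{cases}
\end{align}
Since $G'_{am,bk}$ is constant for large $k$, \eqref{eq:parts} shows that
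$GD^{-1}$ is defined and equals $G'$. Order $H$ by $d_am$ if $r=1$ and by
$m$ if $r>1$, breaking ties by $a$. Then \eqref{eq:KRtype} and
\eqref{eq:yx} hold with the integers $g_{ab}=A_{ba}/\epsilon_b$, so the
system is of KR type.

Let $\Delta$ be the root system with simple roots $\epsilon_a\alpha_a$.
It is that of $\fg_0$, except in type $A_{2n}^{(2)}$, where it is $C_n$.
In all cases its Weyl group is $\mathcal W$ and its fundamental weights
are $\omega_a=\epsilon_a\Lambda_a$.

\subsection{Equivalent forms of the conjecture}

The $\fg_0$-character of the KR module $W\am$ is $\mathcal W$-invariant.
It is $x_a^m$ times a polynomial in $y$ with constant term 1, called the
normalized character. The next theorem thus applies to the normalized
characters. For them, (i) is Conjecture 5.5 of \cite{KNT}, and (iv) is
the Kirillov-Reshetikhin formula in the form used there.

\begin{thm}[{\cite[Sections 5.3--5.5]{KNT}}]\label{thm:KR}
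Let $Q=(Q\am)$ be a family of polynomials in $y$ with constant terms 1
such that each $\bQ_a=x_aQ\sa_1$ is $\mathcal W$-invariant. For the
$Q$-system given by \eqref{eq:D} and \eqref{eq:G}, the following are
equivalent.
\begin{itemize}
\item[(i)] $Q$ is the canonical solution.
\item[(ii)] $Q$ is a solution, and $\lim_{m\to\infty}Q\am$ exists for
each $a$.
\item[(iii)] $Q^\nu=R^\nu$ for all $\nu$ of finite support.
\item[(iv)] $Q^\nu\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})=K^\nu$ for all
$\nu$ of finite support.
\end{itemize}
\end{thm}

\begin{proof}
Proposition \ref{prop:conv} gives (i)$\Leftrightarrow$(ii). Theorem
\ref{thm:infinite} gives (i)$\Rightarrow$(iii), and the converse follows
on taking $\nu=e_i$. Dividing (iv) by its case $\nu=0$ gives
$Q^\nu=K^\nu/K^0=R^\nu$, which is (iii). It remains to show that (i)
implies $K^0=\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})$. This is a standard
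argument on Jacobians of invariants (cf.\ \cite[Lemma 8.6]{HKOTY}).

Let $\rho=\sum_a\omega_a$ and
$\Phi=\det(x_b\,\partial\bQ_a/\partial x_b)$, a Laurent polynomial in $x$.
By Proposition \ref{prop:den}, $\Phi=e^\rho K^0$. The linear map
$d\colon e^\lambda\mapsto e^\lambda\otimes\lambda$ commutes with
$\mathcal W$, and
\begin{align*}
d\bQ_1\wedge\dots\wedge d\bQ_n
=\Phi\otimes(\omega_1\wedge\dots\wedge\omega_n).
\end{align*}
So $\Phi$ is anti-invariant. It is therefore a linear combination of the
sums $\sum_{s\in\mathcal W}\det(s)e^{s(\lambda+\rho)}$ with $\lambda$
dominant, each with the coefficient that $e^\lambda$ has in $K^0$. If this
coefficient is nonzero, then $\lambda=-\sum_ak_a\alpha_a$ with $k_a\ge0$.
Hence $(\lambda,\lambda)=-\sum_ak_a(\lambda,\alpha_a)\le0$, and
$\lambda=0$. As $K^0$ has constant term 1, Weyl's denominator identity
gives
\begin{equation*}
e^\rho K^0=\sum_{s\in\mathcal W}\det(s)e^{s\rho}
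=e^\rho\prod_{\alpha\in\Delta_+}(1-e^{-\alpha}).\qedhere
\end{equation*}
\end{proof}

\subsection{Related works}

For untwisted types, the deduction of (iv) from the $Q$-system and an
asymptotic condition is due to Hatayama {\em et al.}\ \cite{HKOTY}, who
extended Kirillov's work on type $A$. The forms (ii) and (iii) come from
\cite{KN1,KN2}. The conjecture itself was proved by Nakajima \cite{N} for
simply-laced types, and by Hernandez for all untwisted types \cite{H1} and
for twisted types \cite{H2}. The original version in \cite{KR} restricts
the sum to nonnegative $P_j$. Its agreement with the unrestricted version
is a separate result, left open in \cite{KNT} and proved for untwisted
types by Di Francesco and Kedem \cite{DK}.

\appendix
\section{The denominator formula}\label{sec:app}

We prove Proposition \ref{prop:den}. As in \cite{KNT}, the point is that
$G'$ is a strictly triangular matrix plus a matrix of rank at most $n$.

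The operator $\theta_b=x_b\,\partial/\partial x_b$ acts on $\cA$ as the
derivation $-\sum_ag_{ab}\,y_a\,\partial/\partial y_a$, which preserves
$J_L$. Fix $L$, work in $\cA/J_L$, and restrict $G'$ to $H_L$. Let $q$ be
the solution of \eqref{eq:std}. For $i$, $(a,m)$, $(b,k)$ in $H_L$, define
matrices by
\begin{gather*}
V=\operatorname{diag}(1-q_i),\qquad M=I-V+VG',\\
X_{ib}=\theta_b\log q_i,\qquad U_{am,b}=g_{ab}m,\qquad
E_{a,bk}=\delta_{ab}.
\end{gather*}
Here $X$ and $U$ have $n$ columns, and $E$ has $n$ rows. Since
$\theta_bw_i=-U_{ib}w_i$, applying $\theta_b$ to $1-q_i=w_iq^{G'_i}$ gives
\begin{align*}
-q_iX_{ib}=(1-q_i)\bigl(-U_{ib}+(G'X)_{ib}\bigr).
\end{align*}
That is, $MX=VU$. Consequently
\begin{align}\label{eq:matrix}
M(I-XE)=I-V+V(G'-UE).
\end{align}
By \eqref{eq:KRtype}, $G'-UE$ is strictly triangular for the order
$\prec$. So the right side of \eqref{eq:matrix} has determinant
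$\prod_iq_i$. On the left we use the identity $\det(I+BC)=\det(I+CB)$
twice. With Corollary \ref{cor:den}, it gives
\begin{align*}
\det M=\det(I-V+G'V)=1/K^0,\qquad\det(I-XE)=\det(I_n-EX).
\end{align*}
Therefore $K^0=\det(I_n-EX)\prod_iq_i^{-1}$.

By \eqref{eq:Qq} and \eqref{eq:D}, $Q\sa_1=\prod_mq_{(a,m)}^{-1}$. Hence
$\prod_iq_i^{-1}=\prod_aQ\sa_1$ and $-(EX)_{ab}=\theta_b\log Q\sa_1$. We
obtain
\begin{align*}
K^0=\det_{1\le a,b\le n}\bigl(\delta_{ab}Q\sa_1+\theta_bQ\sa_1\bigr)
\end{align*}
modulo every $J_L$, and so in $\cA$. The $(a,b)$ entry equals
$(x_b/x_a)\,\partial\bQ_a/\partial x_b$, and the factors $x_b/x_a$ cancel
in the determinant. \qed

\end{document}
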